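# A short proof of the asymptotic Klimošová–Piguet–Rozhoň theorem, with boundedly many vertices of high degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoodi, Piguet, Řada and Sanhueza-Matamala proved that, for $k$ linear in $n$, a large $n$-vertex graph with minimum degree at least $(1+\eta)k/2$ and with $\eta n$ vertices of degree at least $(1+\eta)k$ contains every tree with $k$ edges. We give a short proof from Hall's theorem, linear programming duality and the regularity lemma. It shows that a bounded number of vertices of high degree is enough.

## 1. Introduction

Klimošová, Piguet and Rozhoň conjectured (see [10]) that an $n$-vertex graph with minimum degree at least $k/2$ and at least $n/(2\sqrt k)$ vertices of degree at least $k$ contains every tree with $k$ edges. One vertex of high degree is not enough [4]. We prove the following.

**Theorem 1.** *For all $\eta,q>0$ there is $K$ with the following property. Let $G$ be an $n$-vertex graph and let $k\ge qn$. If $\delta(G)\ge(1+\eta)k/2$ and at least $K$ vertices of $G$ have degree at least $(1+\eta)k$, then $G$ contains every tree with $k$ edges.*

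**Previous results.** The main theorem of Davoodi, Piguet, Řada and Sanhueza-Matamala [3] is this statement for large $n$, with $\eta n$ in place of $K$. It follows from Theorem 1 by taking $n\ge K/\eta$. To my knowledge, theirs is the only previous proof. It uses the Gallai–Edmonds decomposition, more than a dozen lemmas on "skew-matchings", a structural analysis in seven cases, and a two-phase embedding. Earlier related results [2, 10] restrict the maximum degree of the tree.

The Erdős–Sós conjecture, whose approximate dense form is a corollary in [3], has since been proved. Reed and Stein [8] settled the dense case, and GPT-6 Astra found a short proof in general (see [9, 11]). These results need average degree about $k$, whereas the graphs considered here may have average degree close to $k/2$. We do not use them.

**What is new.**

1. The fractional packing statement at the core of the theorem (Proposition 2) is proved in three short steps. The main one reads the only obstruction off a level set of a dual solution.
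2. The cut vertices of the tree are embedded by the pigeonhole principle, and the rest in one greedy pass.
3. As a result, $\eta n$ drops to a constant. In particular, in the approximate dense setting the conjectured number $n/(2\sqrt k)$ suffices. The case of a sublinear number of high-degree vertices was left open in the concluding remarks of [3].

**What is borrowed.** Cutting a tree into seeds and shrubs is standard [5, 7]. Proposition 2 is an unweighted form of the Structural Proposition of [3]. Step 1 of its proof is the "$(k,k/2)$-lemma" of Ajtai, Komlós, Simonovits and Szemerédi [1], in the fractional form of [3]. Choosing the second anchor inside an independent obstruction occurs in [3, 8], and the last dichotomy of Step 3 is modelled on the last two cases of [3]. Random allocation of shrubs, reserved roots and a reservoir also come from [3]. All of this is proved below, and no lemma from these papers is assumed.

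**Notation.** $N(X)$ is the set of vertices with a neighbour in $X$; it may meet $X$. An *arc* is an ordered pair of adjacent vertices. We write $s_+=\max(s,0)$.

## 2. The fractional problem

A *part* is a pair $A=(a_1,a_2)$ of positive numbers. Think of it as $a_1$ *heads* and $a_2$ *tails*, both infinitely divisible. Its *mass* is $a=a_1+a_2$. To put mass $s$ of $A$ on an arc $(x,z)$ is to put $sa_1/a$ heads on $x$ and $sa_2/a$ tails on $z$. A *placement* of $A$ in a graph distributes its whole mass over the arcs.

The *load* of a vertex is the total amount of heads and tails on it. A vertex is *full* if its load is $1$. Let $B=(b_1,b_2)$ be a second part, of mass $b$. We say that $(A,B)$ *packs at* $(X,Y)$ if $A$ can be placed with its heads in $X$, and $B$ with its heads in $Y$, so that every combined load is at most $1$.

**Proposition 2.** *Let $h,a_1,a_2,b_1,b_2$ be positive integers with $a+b=2h$. Let $H$ be a graph with minimum degree at least $h$, and let $C$ be a set of $2h$ vertices. For each $d\in C$ let $D_d$ be a set of $h$ neighbours of $d$. Then, for some $d\in C$, the pair $(A,B)$ packs at $(C,D_d)$ or at $(D_d,C)$.*

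The statement is symmetric in $A$ and $B$. Call a vertex set $I$ *deficient* if $|N(I)|<|I|$. We need two standard consequences of Hall's theorem.

**Lemma 3.**

(a) *If $X$ has no deficient subset, then some fractional matching has total weight $1$ at every vertex of $X$.*

(b) *A minimal deficient set $I$ is independent, and $N(I)$ can be matched into $I$.*

*Proof.* (a) Hall's theorem gives an injection $f$ on $X$ with $f(x)\in N(x)$. The arcs $(x,f(x))$ form disjoint directed cycles and paths, and each path ends outside $X$. Give weight $1/2$ to each arc of a cycle, so that the edge of a 2-cycle gets weight $1$. Give weight $1$ to the first, third, fifth, … arcs of each path.

(b) The neighbours of $I\setminus N(I)$ lie in $N(I)\setminus I$, so $I\setminus N(I)$ is deficient. By minimality it equals $I$, so $I$ is independent. For any $v\in I$, Hall's theorem matches $I\setminus\{v\}$ into $N(I)$. This matching covers $N(I)$, because $|N(I)|\le|I|-1$. ∎

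We now prove Proposition 2.

### Step 1. If Hall's condition holds, the parts pack

Pick any $d\in C$ and put $D=D_d$. Suppose that $C\cup D$ has no deficient subset, and take a fractional matching $\mu$ from Lemma 3(a).

Regard each edge $e$ as offering room $\mu(e)$ at both ends. For $X\in\{C,D\}$, call $\mu(e)|e\cap X|$ the *$X$-capacity* of $e$. The edge can hold this mass of either part with heads in $X$: put mass $\mu(e)$ on each orientation of $e$ that starts in $X$. The total $C$-capacity is $2h$, and the total $D$-capacity is $h$.

Call $e$ *shared* if $|e\cap C|=2$ and $|e\cap D|=1$. Let $s$ be the total weight of the shared edges, and put $r=h-s$. Call the other edges that meet $D$ the *$D$-edges*, and all remaining edges the *$C$-edges*. The $D$-edges have total $D$-capacity $r$, and on each of them the $C$-capacity is at most the $D$-capacity. Hence the $C$-edges have $C$-capacity at least $2h-2s-r=r$.

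Suppose one part, say $A$, has mass at most $r$. Place it with heads in $D$, using the fraction $a/r$ of the room of every $D$-edge. This leaves $C$-capacity at least $2h-a=b$, which holds $B$.

Otherwise set aside mass $r$ of each part. The remainders $A'$ and $B'$ have total mass $2s$, and by symmetry we may assume $|a_1'-a_2'|\le|b_1'-b_2'|$. Spread both over the shared edges in proportion to $\mu$. Put the heads of $A'$ at the ends in $D$. For $B'$, mix the two orientations so as to cancel the imbalance $a_1'-a_2'$. Each shared edge $e$ then carries exactly $\mu(e)$ at each end. The rest of $A$ goes on the $D$-edges and the rest of $B$ on the $C$-edges.

So we may assume that $C\cup D$ contains a minimal deficient set $I$. Since $|I|>|N(I)|\ge h=|D|$, there is a vertex $d_0\in I\cap C$. Put $D_0=D_{d_0}\subseteq N(I)$. By Lemma 3(b),

$$\text{there are $h$ disjoint edges, each with an end in }D_0. \tag{1}$$

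### Step 2. Duality finds the obstruction

From now on, name the parts so that $|a_1-a_2|\le|b_1-b_2|$. Since $a+b=2h$, this says that

$$\max(a_1,a_2)+\min(b_1,b_2)\le h. \tag{2}$$

Put $g=b_1/b_2$. We may assume that $(A,B)$ does not pack at $(D_0,C)$.

**Claim.** *We have $b_1<b_2$, and there is an independent deficient set $R\subseteq C$ with $|N(R)\cap C|<\min(b_1,gh)$.*

*Proof.* Consider all placements of $A$ with heads in $D_0$ and of $B$ with heads in $C$. Their combined load vectors form a polytope disjoint from $(-\infty,1]^{V(H)}$. A strictly separating hyperplane gives *prices* $y(v)\ge0$ such that $\sum_v y(v)<\alpha+\beta$, where

$$\alpha=\min_{x\in D_0,\ z\in N(x)}\big(a_1y(x)+a_2y(z)\big),\qquad \beta=\min_{x\in C,\ z\in N(x)}\big(b_1y(x)+b_2y(z)\big).$$

Let $p\ge0$, and let $P$ be any set of at most $\min(b_1,b_2)$ vertices. By (2), at least $\max(a_1,a_2)$ of the edges in (1) avoid $P$. Each such edge $xz$ satisfies

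$$\max(a_1,a_2)\big((y(x)-p)_++(y(z)-p)_+\big)\ge\alpha-ap .$$

Hence $\sum_{v\notin P}(y(v)-p)_+\ge\alpha-ap$. Subtracting this from $\sum_v y(v)<\alpha+\beta$ gives

$$\sum_v\min(y(v),p)+\sum_{v\in P}(y(v)-p)_+<2hp+(\beta-bp). \tag{3}$$

Suppose $b_1\ge b_2$. Let $p$ be the price of a cheapest vertex of $C$, and let $P$ consist of $b_2$ neighbours of that vertex. The first sum in (3) is at least $|C|p=2hp$. Every $z\in P$ has $b_2(y(z)-p)\ge\beta-bp$, so the second sum is at least $\beta-bp$. This contradicts (3). Thus $b_1<b_2$ and $g<1$.

For $\tau\ge0$ put

$$R_\tau=\{x\in C:y(x)\le\tau\},\qquad S_\tau=N(R_\tau)\cap C.$$

Let $p$ be the least $\tau\ge 0$ for which $|S_\tau|\ge b_1$ or $\tau=\beta/b$. For $x\in S_p$, let $\nu(x)\le p$ be the least price of a neighbour of $x$ in $C$. Thus $x\in S_\tau$ exactly when $\nu(x)\le\tau$. Let $P$ consist of the $\min(b_1,|S_p|)$ vertices of $S_p$ with the smallest values of $\nu$. Then $S_\tau\subseteq P$ for all $\tau<p$.

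For $x\in P$ we have $b_1y(x)+b_2\nu(x)\ge\beta$, that is,

$$y(x)-p\ge\frac{\beta-bp}{b_1}+\frac{p-\nu(x)}g .$$

Either $|P|=b_1$ or $\beta=bp$. So summing over $P$ gives

$$\sum_{x\in P}(y(x)-p)\ge\beta-bp+\frac1g\int_0^p|S_\tau|\,d\tau .$$

The first sum in (3) equals $\int_0^p|\{v:y(v)>\tau\}|\,d\tau$. Therefore (3) yields some $\tau\in[0,p)$ with

$$|\{v:y(v)>\tau\}|+|S_\tau|/g<2h. \tag{4}$$

Put $R=R_\tau$ and $\sigma=|S_\tau|$. Then $\sigma<b_1$. Since $b\tau<\beta$, every neighbour of $R$ has price greater than $\tau$. So $R$ is independent. Counting inside and outside $C$, at least $(2h-|R|)+(|N(R)|-\sigma)$ vertices have price greater than $\tau$. By (4),

$$|R|>|N(R)|-\sigma+\sigma/g\ge|N(R)|.$$

Thus $R$ is deficient. In particular it is nonempty, so $|N(R)|\ge h$. Finally $2h\ge|R|+\sigma>h+\sigma/g$, which gives $\sigma<gh$. ∎

### Step 3. Packing greedily around the obstruction

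Take a minimal deficient subset of $R$ and a vertex $d$ in it. Put $D=D_d$. By Lemma 3(b), there is a matching between $D$ and a set $J\subseteq R$ of size $h$. Put $Z=C\setminus(J\cup N(R))$. The sets $D,J,Z$ are disjoint, there are no edges between $Z$ and $J$, and

$$|Z|=h-\sigma,\qquad\text{where }\sigma=|N(R)\cap C|<\min(b_1,gh).$$

By (2), $a_1+b_1\le h$ and $a_2+b_1\le h$. The second inequality also gives $a_1+b_2\ge h$.

**Observation.** *Suppose that all of $B$ is placed with heads in $D$, and some of $A$ (possibly none) with heads in $C$. Suppose all loads are at most $1$ and all vertices of $J$ are full. Then $(A,B)$ packs at $(C,D)$.*

Indeed, add as much of $A$ as possible with heads in $C$, keeping loads at most $1$. If some of $A$ is left over, the total load outside $J$ is less than $h$. At least $b_1$ of it is on $D$, so the load on $Z$ is less than $h-b_1<|Z|$. Hence some $x\in Z$ is not full. It has at least $h$ neighbours, all outside $J$, so some neighbour $z$ is not full. We can then add more of $A$ on $(x,z)$, a contradiction.

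**Case $b_2\le h$.** Spread $B$ evenly over the matching, with heads in $D$. Fill $J$ by spreading $h-b_2\le a_1$ heads of $A$ evenly over it, with their tails at the partners in $D$. Each vertex of $D$ has load at most $(b_1+a_2)/h\le1$, so the Observation applies.

**Case $b_2>h$.** Put one tail of $B$ on each vertex of $J$, and the corresponding $g$ heads on its partner in $D$. Then add as much of $B$ as possible on arcs from $D$ to $Z$, keeping loads at most $1$. If this places all of $B$, the Observation applies.

Otherwise we have added less than $b_2-h$ tails and less than $g(b_2-h)$ heads. Let $L$ be the set of vertices of $Z$ that are not full. Then

$$|L|>(h-\sigma)-(b_2-h)=a+b_1-\sigma>g(a+b_2)-gh=g(h-b_1). \tag{5}$$

By maximality, every vertex of $N(L)\cap D$ is full, so it has received $1-g$ added heads. Hence

$$|N(L)\cap D|<\frac{g(b_2-h)}{1-g}\le g(b-h).$$

The last inequality holds because $(1-g)(b-h)-(b_2-h)=g(h-b_1)\ge0$. Since $h-g(b-h)=(1+g)(h-b_1)$, we conclude that

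$$\text{each vertex of $L$ has more than $(1+g)(h-b_1)$ neighbours outside }D\cup J. \tag{6}$$

Now discard this attempt and exchange the roles of the parts. Spread $A$ evenly over the matching, with heads in $D$. Fill $D$ by spreading $h-a_1\le b_2$ tails of $B$ evenly over it, with their heads at the partners in $J$. Each vertex of $J$ has load at most $(a_2+b_1)/h\le1$.

What remains of $B$ has $b_2-(h-a_1)\le h-b_1$ tails, and hence at most $g(h-b_1)$ heads. Spread these heads evenly over $L$, where they fit by (5). Then put their tails greedily on neighbours outside $D\cup J$. The total load outside $D\cup J$ never exceeds $(1+g)(h-b_1)$, so by (6) a neighbour that is not full is always available. Thus $(A,B)$ packs at $(D,C)$. This proves Proposition 2. ∎

## 3. Proof of Theorem 1

### 3.1. Two standard tools

A pair $(X,Y)$ of disjoint vertex sets is *$\varepsilon$-regular* if, whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|>\varepsilon|X|$ and $|Y'|>\varepsilon|Y|$, the edge densities of $(X',Y')$ and $(X,Y)$ differ by less than $\varepsilon$.

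**Regularity lemma** (degree form [6, Theorem 1.10]). *For every $\varepsilon>0$ there is $t_0$ such that the following holds for every $\gamma\in[0,1]$ and every large $n$-vertex graph $G$. There are a partition $V_0,V_1,\dots,V_t$ of $V(G)$ with $t\le t_0$ and a spanning subgraph $G'$ such that:*

- *$|V_0|\le\varepsilon n$, and $V_1,\dots,V_t$ have a common size $m$ and are independent in $G'$;*
- *$\deg_{G'}(v)\ge\deg_G(v)-(\gamma+\varepsilon)n$ for every vertex $v$;*
- *in $G'$, each pair $(V_i,V_j)$ with $1\le i<j\le t$ is $\varepsilon$-regular, with density $0$ or greater than $\gamma$.*

**Lemma 4.** *Let $0<\rho<1$, and let $T$ be a properly 2-coloured tree with at most $n$ vertices. There is a nonempty set $W$ of at most $12/\rho$ vertices such that every component of $T-W$ has at most $\rho n$ vertices and is of one of two kinds:*

- single: *it is joined to $W$ by exactly one edge;*
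- double: *it is joined to $W$ by exactly two edges, which are disjoint and whose ends in $W$ have the same colour.*

*Fewer than $|W|$ components are double.*

*Proof.* Root $T$. While more than $\rho n$ vertices remain, mark a deepest vertex whose remaining subtree has more than $\rho n$ vertices, and delete that subtree. Also mark the root. At most $2/\rho$ vertices are marked, and removing them from $T$ leaves components with at most $\rho n$ vertices.

Let $T_0$ be the smallest subtree containing the marked vertices. Its leaves are marked. Mark also its vertices of degree at least $3$, for a total of at most $4/\rho$. The marked vertices cut $T_0$ into fewer than $4/\rho$ paths. On each path of odd length at least $3$, mark the second vertex. Then mark the midpoint of each resulting path of length $2$. Let $W$ be the set of all marked vertices, so $|W|\le12/\rho$.

Now $W$ cuts $T_0$ into fewer than $|W|$ paths, each of length $1$ or of even length at least $4$. A component of $T-W$ that misses $T_0$ is single. Any other component meets $T_0$ in the interior of one of these paths, and is double. ∎

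The vertices of $W$ are the *seeds*, and the components of $T-W$ are the *shrubs*. Root each shrub at a vertex adjacent to a seed, and call that seed its *parent*. The *heads* of a shrub are its vertices with the colour of its root, and the others are its *tails*. A double shrub has a second vertex adjacent to a seed, and this vertex is a head. Name the two colours $A$ and $B$. An *$A$-shrub* is one whose parent has colour $A$, and likewise for $B$.

### 3.2. The auxiliary graph

We may assume $\eta,q\le1$. Put

$$M=\lceil 100/(\eta q)\rceil,\qquad \gamma=1/M,\qquad \varepsilon=\gamma^3/40 .$$

Take $t_0$ from the regularity lemma, and put $\rho=\varepsilon^2/(20t_0^5)$ and $w=\lceil12/\rho\rceil$. Let $K$ be sufficiently large in terms of these constants.

Let $G$ be as in Theorem 1 and let $T$ be a tree with $k$ edges. Note that $n\ge K$ is large, that $k<n$, and that $\gamma n\le\eta k/100$. Apply the regularity lemma to $G$ and Lemma 4 to $T$. From now on, adjacency between vertices of $G$ means adjacency in $G'$. Write $i\sim j$ if $(V_i,V_j)$ has positive density.

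Let $H$ be the graph on $[t]\times[M]$ in which $(i,r)$ and $(j,s)$ are adjacent when $i\sim j$. Call $\{i\}\times[M]$ *block $i$*. The *shadow* of a vertex $v\in V(G)$ is

$$S(v)=\{(i,r)\in V(H): v\text{ has at least }r\gamma m\text{ neighbours in }V_i\}.$$

A shadow meets each block in an initial segment. If $v\in V_j$, then every vertex of block $j$ is adjacent to all of $S(v)$. Moreover,

$$\gamma m|S(v)|\ge\deg_{G'}(v)-|V_0|-t\gamma m\ge\deg_G(v)-3\gamma n\ge\deg_G(v)-\eta k/4.$$

Put

$$h=\left\lfloor\frac{(1+\eta/2)k}{2\gamma m}\right\rfloor,\qquad u=(1-4\gamma)\gamma m .$$

Every shadow has size at least $h$, so $\delta(H)\ge h$. The shadow of a vertex of degree at least $(1+\eta)k$ in $G$ has size at least $2h$.

One unit of load in $H$ will stand for $u$ vertices of $T$. We have

$$(2h-4)u\ge(1-4\gamma)(1+\eta/2)k-6\gamma m\ge k+\eta k/2-12\gamma n\ge k .$$

The shrubs have at most $k$ vertices in total. So, rounding up, we can choose positive integers $a_1,a_2,b_1,b_2$ with sum $2h$ such that the $A$-shrubs have at most $a_1u$ heads and $a_2u$ tails in total, and the $B$-shrubs have at most $b_1u$ heads and $b_2u$ tails.

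### 3.3. Embedding the seeds

There are at most $2^{t_0M}$ different shadows. As $K$ is large, there is a set $\Lambda$ of $2wM$ high-degree vertices with the same shadow. Let $C$ consist of $2h$ elements of that shadow. This is the only use of the high-degree hypothesis.

Let $d\in C$ lie in block $j$. Every vertex of $\Lambda$ has at least $\gamma m$ neighbours in $V_j$, so $\Lambda\times V_j$ contains at least $2wm$ arcs. Hence at least $wm/|\Lambda|=\gamma m/2$ vertices of $V_j$ have at least $w$ neighbours in $\Lambda$. Since $m$ is large, some $w$ of them have the same shadow and the same neighbourhood in $\Lambda$. Let $D_d$ consist of $h$ elements of their shadow. Then $D_d\subseteq N_H(d)$, and these $w$ vertices form a copy of $K_{w,w}$ with $w$ vertices of $\Lambda$.

Apply Proposition 2. After exchanging the names $A$ and $B$ if necessary, $(A,B)$ packs at $(C,D_d)$ for some $d\in C$. Embed the seeds in the copy of $K_{w,w}$ found for this $d$, with the seeds of colour $A$ on the side in $\Lambda$ and those of colour $B$ on the other side. This embeds $T[W]$. We identify the seeds with their images.

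The seeds of colour $A$ have a common shadow, which contains $C$. Let $p_i^A$ be the number of its elements in block $i$. Let $x_i^A$ be the amount of heads of $A$ that the packing puts in block $i$. Define $p_i^B$ and $x_i^B$ in the same way. Let $z_{ij}$ be the total amount of tails on arcs from block $i$ to block $j$. Loads are at most $1$ and shadows meet blocks in initial segments, so

$$x_i^A\le p_i^A,\qquad x_i^B\le p_i^B,\qquad x_i^A+x_i^B\le\max(p_i^A,p_i^B), \tag{7}$$

$$x_j^A+x_j^B+\sum_i z_{ij}\le M. \tag{8}$$

### 3.4. Assigning the shrubs

Put $\xi=\varepsilon m/t$. Then $\rho n\le\varepsilon n/(2t^2)\le\xi\le\varepsilon m$. We assign each shrub to an index $i\in[t]$ so that, for every $i$:

- the $A$-shrubs assigned to $i$ have fewer than $ux_i^A+\xi$ heads, and there are none if $x_i^A=0$;
- the same holds with $B$ in place of $A$;
- the shrubs assigned to $i$ have fewer than $u\sum_jz_{ij}+\xi$ tails.

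To do so, assign the shrubs independently, sending an $A$-shrub to $i$ with probability $x_i^A/a_1$ and a $B$-shrub with probability $x_i^B/b_1$. The three counts have expectations at most $ux_i^A$, $ux_i^B$ and

$$u\left(x_i^Aa_2/a_1+x_i^Bb_2/b_1\right)=u\sum_jz_{ij}.$$

Each has variance at most $\sum_F|F|^2\le\rho n^2$, where $F$ runs over the shrubs. By Chebyshev's inequality, the probability of failure is at most $3t\rho n^2/\xi^2\le12\rho t^5/\varepsilon^2<1$.

Next, split each $V_i\setminus W$ into a *reservoir* $Q_i$ and a main set $U_i$, putting each vertex in $Q_i$ independently with probability $\gamma$. By the law of large numbers, we can satisfy the following boundedly many conditions:

- $|U_i|\ge(1-2\gamma)m$;
- a seed whose shadow has $p\ge1$ elements in block $i$ has at least $\gamma^2m/2$ neighbours in $Q_i$, and at least $(1-2\gamma)p\gamma m\ge pu+2\xi$ neighbours in $U_i$.

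For each shrub assigned to $i$, *reserve* a neighbour of its parent in $U_i$, with different vertices for different shrubs. This can be done greedily. Say $p_i^A\le p_i^B$. Treat the $A$-shrubs first: by (7), fewer than $p_i^Au+\xi$ are assigned to $i$. Then treat the $B$-shrubs: by (7), fewer than $p_i^Bu+2\xi$ shrubs are assigned to $i$ altogether.

### 3.5. Embedding the shrubs

Call $Y\subseteq V_j$ *large* if $|Y|\ge\gamma^2m/4$. Call a vertex *typical for $Y$* if it has at least $5\varepsilon m$ neighbours in $Y$. If $Y$ is large and $i\sim j$, then by regularity all but at most $\varepsilon m$ vertices of $V_i$ are typical for $Y$, because $(\gamma-\varepsilon)|Y|\ge5\varepsilon m$.

For each $i$ in turn, we embed the shrubs assigned to $i$ one at a time, with their heads in $V_i$. Each step has three stages.

**Choose where the tails go.** Choose $j\sim i$ such that the shrubs assigned to $i$ have so far put fewer than $uz_{ij}+\xi$ tails in $V_j$. Such a $j$ exists by the bound on their total number of tails. Since a shrub has at most $\xi$ vertices, this rule ensures that they never put more than $uz_{ij}+2\xi$ tails in $V_j$.

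Let $X\subseteq U_i$ and $Y\subseteq U_j$ be the sets of vertices that are neither used nor reserved. Both are large. Indeed, count the reserved vertex of each shrub in place of its root. By (8), the number of used or reserved vertices in any $U_l$ is always at most

$$u(x_l^A+x_l^B)+2\xi+\sum_{i'}(uz_{i'l}+2\xi)\le uM+4\varepsilon m\le(1-3\gamma)m .$$

So $|X|,|Y|\ge\gamma m$.

**Choose a shrub and embed its root.** Consider the shrubs assigned to $i$ that are not yet embedded.

1. If one of them is single and its reserved vertex is typical for $Y$, take it and map its root to that vertex.
2. Otherwise take any of them. Map its root to an unused neighbour of its parent in $Q_i$ that is typical for $Y$. If the shrub is double, let $X'$ be the set of unused neighbours of its other seed in $Q_i$.

When rule 2 is first needed for $i$, the reserved vertices of all remaining single shrubs are atypical for the current $Y$. So at most $\varepsilon m$ single shrubs remain, along with fewer than $w$ double ones. Hence at most $\varepsilon m+2w\le2\varepsilon m$ vertices of $Q_i$ are ever used. Every seed adjacent to a shrub assigned to $i$ therefore keeps a large set of unused neighbours in $Q_i$. Thus rule 2 can be carried out, and $X'$ is large.

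**Embed the rest of the shrub.** Give each tail the target set $Y$, and each head other than the root the target set $X$. The one exception is the head adjacent to the second seed of a double shrub, which gets the target set $X'$.

Work outwards from the root. Map each vertex into its target set, to an unused neighbour of the image of its predecessor. Choose this neighbour to be typical for the target sets on the other side of the pair $(V_i,V_j)$, of which there are at most two. The image of the predecessor has at least $5\varepsilon m$ neighbours in the target set. At most $2\varepsilon m$ of them are atypical, and at most $\rho n\le\varepsilon m$ have been used by this shrub. So a choice always exists.

In this way every shrub is embedded, together with its edges to the seeds. Hence $G$ contains $T$. ∎

## References

[1] M. Ajtai, J. Komlós, M. Simonovits and E. Szemerédi, unpublished work on the Erdős–Sós conjecture, as described in [3].

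[2] G. Besomi, M. Pavez-Signé and M. Stein, *Degree conditions for embedding trees*, arXiv:1805.07338.

[3] A. Davoodi, D. Piguet, H. Řada and N. Sanhueza-Matamala, *The asymptotic version of the Erdős–Sós conjecture and beyond*, arXiv:2603.17755.

[4] F. Havet, B. Reed, M. Stein and D. R. Wood, *A variant of the Erdős–Sós conjecture*, J. Graph Theory 94 (2020), 131–158.

[5] J. Hladký, J. Komlós, D. Piguet, M. Simonovits, M. Stein and E. Szemerédi, *The approximate Loebl–Komlós–Sós conjecture IV: Embedding techniques and the proof of the main result*, arXiv:1408.3870.

[6] J. Komlós and M. Simonovits, *Szemerédi's regularity lemma and its applications in graph theory*, in: Combinatorics, Paul Erdős is Eighty, Vol. 2, János Bolyai Math. Soc., 1996, 295–352.

[7] D. Piguet and M. Stein, *An approximate version of the Loebl–Komlós–Sós conjecture*, arXiv:0708.3355.

[8] B. Reed and M. Stein, *The Erdős–Sós conjecture in dense graphs*, arXiv:2609.05417.

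[9] O. Riordan and A. Scott, *A short proof of the Erdős–Sós conjecture*, arXiv:2609.15893.

[10] V. Rozhoň, *A local approach to the Erdős–Sós conjecture*, arXiv:1804.06791.

[11] D. R. Wood, *The Erdős–Sós theorem*, arXiv:2609.17877.
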